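\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\title{An elementary approach to specialized Toda eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\pos}{{\ge 0}}
\newcommand{\qbinom}{\genfrac{[}{]}{0pt}{}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{abstract}
The fermionic recursion of a root system defines rational functions $\J_\alpha(q)$. Using quantum groups, Labelle proved that $(q)_\alpha^2\J_\alpha$ is a polynomial with integer coefficients. He also computed this polynomial in type A. We give short proofs of both results, starting from the recursion alone. The first is uniform in the root system and rests on one explicit difference equation, whose leading coefficient is a sum of squares on the unit circle. The second consists of two applications of the count of matrices by rank.
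\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a finite reduced root system with simple roots $\alpha_1,\dots,\alpha_n$, simple reflections $s_1,\dots,s_n$ and Weyl group $W$. Fix a $W$-invariant inner product for which the numbers $d_i=(\alpha_i,\alpha_i)/2$ are positive integers, and put $N(\mu)=(\mu,\mu)/2$. We write $P$ for the weight lattice, $\omega_i$ for the fundamental weights and $Q^\pos$ for the $\NN$-span of the simple roots; $\beta\le\alpha$ means $\alpha-\beta\in Q^\pos$. The \emph{coordinates} of $\mu\in P$ are the integers $\mu_i=(\mu,\alpha_i^\vee)$. Set $q_i=q^{d_i}$ and $(z;q)_m=\prod_{k=0}^{m-1}(1-zq^k)$. For $\alpha=\sum a_i\alpha_i\in Q^\pos$, let $(q)_\alpha=\prod_i(q_i;q_i)_{a_i}$.

\begin{definition}
The functions $\J_\alpha\in\QQ(q)$, $\alpha\in Q^\pos$, are given by $\J_0=1$ and the \emph{fermionic recursion}
\begin{equation}\label{eq:fermionic}
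\J_\alpha=\sum_{0\le\beta\le\alpha}\frac{q^{N(\beta)}}{(q)_{\alpha-\beta}}\,\J_\beta .
\end{equation}
\end{definition}

For $\alpha>0$ the number $N(\alpha)$ is a positive integer, so we can solve \eqref{eq:fermionic} for $\J_\alpha$ by dividing by $1-q^{N(\alpha)}$. Two facts follow by induction:
\begin{itemize}
\item[(F1)] every solution $(f_\alpha)$ of \eqref{eq:fermionic} in $\QQ(q)$ is given by $f_\alpha=f_0\J_\alpha$;
\item[(F2)] $\J_\alpha\in\ZZ[[q]]$, and all poles of $\J_\alpha$ in $\CC$ lie on the unit circle.
\end{itemize}

These functions are pairings of Whittaker vectors for quantum groups \cite{FFJMM} and, in simply laced type, Hilbert series of Zastava spaces \cite{GL,BF}. Labelle \cite[Theorems 1.1 and 1.2]{Lab} established the following two theorems about them.

\begin{theorem}\label{thm:denominator}
For all $\Phi$ and all $\alpha\in Q^\pos$, the function $H_\alpha=(q)_\alpha^2\J_\alpha$ belongs to $\ZZ[q]$.
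\end{theorem}

\begin{theorem}\label{thm:formula}
Let $\Phi$ be of type $A_n$, with $d_i=1$ and the nodes numbered along the diagram. For $\alpha=\sum a_i\alpha_i\in Q^\pos$,
\[
H_\alpha=\sum_{(m_{k,i})}\ \prod_{k=1}^{n-1}\left(q^{\sum_{i=1}^k m_{k,i}^2-\sum_{i=1}^{k-1}m_{k,i}m_{k,i+1}}\prod_{i=1}^k\qbinom{m_{k+1,i}}{m_{k,i}}_q\qbinom{m_{k+1,i+1}}{m_{k,i}}_q\right).
\]
Here $(m_{k,i})_{1\le i\le k\le n}$ ranges over the arrays in $\NN$ with last row $m_{n,i}=a_i$ and with $m_{k,i}\le\min(m_{k+1,i},m_{k+1,i+1})$ for $k<n$. The brackets are Gaussian binomial coefficients.
\end{theorem}

The proof of Theorem \ref{thm:denominator} in \cite{Lab} relies on three substantial results: the identification of $\J_\alpha$ with a Shapovalov pairing \cite{FFJMM}, Lusztig's integral PBW basis \cite{Lus}, and the determinant formula of De Concini and Kac \cite{DK}. Section 7 of \cite{Lab} asks for an elementary proof from \eqref{eq:fermionic}. Theorem \ref{thm:formula} is proved there by a telescoping computation with the type A Toda recursion, which is quoted from \cite{FFJMM}.

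Our proofs use none of these results. In Section \ref{sec:toda} we derive from \eqref{eq:fermionic} a second recursion, with coefficients in $\ZZ[q^{\pm1}]$. Its leading coefficient is a sum of squares when $|q|=1$, and in Section \ref{sec:denominator} this gives Theorem \ref{thm:denominator} by the triangle inequality. Section \ref{sec:formula}, which can be read on its own, proves Theorem \ref{thm:formula}. References are given for credit only.

\begin{remark}
The second recursion is a difference Toda equation, and we claim no novelty for its existence. Such equations were constructed from quantum groups by Etingof \cite{Eti} and Sevostyanov \cite{Sev}; see \cite{KNOS} for explicit formulas attached to minuscule weights. Working with minuscule and quasi-minuscule weights in order to reach every type is Macdonald's device \cite{Mac}, and the corresponding Pieri formulas can be found in \cite{vDE}. The compatibility of the Toda and fermionic recursions is due to \cite{FFJMM}. In classical types, Di Francesco and Kedem \cite{DFK} express it as the commutation of Toda Hamiltonians with a time translation operator, which is the form we use. Our contribution is a short direct check of this commutation in all types, and the estimate which extracts the denominator from it.
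\end{remark}

\section{A Toda recursion in all types}\label{sec:toda}

Consider the set of weights
\[
\Omega=\{\mu\in P:\ |(\mu,\gamma^\vee)|\le1\text{ for every root }\gamma\ne\pm\mu\}.
\]
It is stable under $W$ and under $\mu\mapsto-\mu$. If $\mu\in\Omega$ has $\mu_i\ge2$, then $\mu=\alpha_i$; in particular $\Omega$ is finite. (For irreducible $\Phi$ it consists of $0$, the orbits of the minuscule weights and the short roots, but we will not need this.)

\begin{proposition}\label{prop:toda}
For $\alpha>0$, let $t_\alpha=\sum_{\mu\in\Omega}\bigl(1-q^{(\mu,\alpha)}\bigr)$. Then
\[
t_\alpha\J_\alpha\in\sum_{0\le\beta<\alpha}\ZZ[q^{\pm1}]\,\J_\beta .
\]
\end{proposition}

We work in $\QQ(q)[[x_1,\dots,x_n]]$ and write $x^\alpha=\prod x_i^{a_i}$. The recursion will be built from the polynomials
\[
p_\mu=\prod_{i:\,\mu_i>0}(x_i;q_i)_{\mu_i}\qquad(\mu\in\Omega),
\]
so we first expand them. Call a set $S$ of nodes of the Dynkin diagram \emph{admissible} for $\mu$ if no two of its nodes are adjacent and $\mu_i>0$ for all $i\in S$. For such $S$, put
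\[
s_S=\prod_{i\in S}s_i,\qquad \e(\mu,S)=\prod_{i\in S}(-1)^{\mu_i}q_i^{\binom{\mu_i}{2}},
\]
and note that $\mu-s_S\mu=\sum_{i\in S}\mu_i\alpha_i$.

\begin{lemma}\label{lem:expansion}
For $\mu\in\Omega$ we have
\begin{equation}\label{eq:expansion}
p_\mu=\sum_{S\text{ admissible for }\mu}\e(\mu,S)\,x^{\mu-s_S\mu}\ +\ c_\mu x^\mu ,
\end{equation}
where $c_\mu=-(1+q_i)$ if $\mu=\alpha_i$, where $c_\mu=1$ if $\mu=\alpha_i+\alpha_j$ with $\mu_i=\mu_j=1$, and where $c_\mu=0$ and the last term is absent otherwise.
\end{lemma}

\begin{proof}
If the positive coordinates of $\mu$ all equal $1$ and no two of them are at adjacent nodes, then \eqref{eq:expansion} is the expansion of $\prod_{\mu_i=1}(1-x_i)$. If some $\mu_i\ge2$, then $\mu=\alpha_i$ and $p_\mu=1+q_ix_i^2-(1+q_i)x_i$, as claimed. In the remaining case, $\mu_i=\mu_j=1$ for two adjacent nodes $i,j$. Then $s_i\mu=\mu-\alpha_i$ lies in $\Omega$ and has $j$th coordinate at least $2$, so it equals $\alpha_j$. Thus $\mu=\alpha_i+\alpha_j$. This weight has no other positive coordinate, so $p_\mu=1-x_i-x_j+x_ix_j$, as claimed.
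\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:toda}]
Let power series act by multiplication, and define two kinds of diagonal operators,
\[
y^\mu: x^\alpha\mapsto q^{(\mu,\alpha)}x^\alpha\quad(\mu\in P),\qquad G:x^\alpha\mapsto q^{N(\alpha)}x^\alpha .
\]
With $E=\sum_\alpha x^\alpha/(q)_\alpha$ and $\J=\sum_\alpha\J_\alpha x^\alpha$, the fermionic recursion reads $EG\J=\J$. Put
\[
C=\sum_{\mu\in\Omega}c_\mu q^{-N(\mu)}x^\mu,\qquad
D=C+\sum_{\mu\in\Omega}y^{-\mu}p_\mu,\qquad
D'=C+\sum_{\mu\in\Omega}p_\mu y^\mu .
\]
We show that $DE=ED'$ and $GD=D'G$.

For the first identity, write $E=\prod_ie_i(x_i)$ with $e_i(z)=\sum_{a\ge0}z^a/(q_i;q_i)_a$. Comparing coefficients gives $(1-z)e_i(z)=e_i(q_iz)$, so
\[
p_\mu E=\prod_ie_i\bigl(q_i^{\max(\mu_i,0)}x_i\bigr).
\]
The operator $y^{-\mu}$ is the substitution $x_i\mapsto q_i^{-\mu_i}x_i$, which turns this series into $p_{-\mu}E$. Hence $y^{-\mu}p_\mu E=Ep_{-\mu}y^{-\mu}$ as operators. Summing over $\Omega=-\Omega$ gives $DE=ED'$.

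For the second identity, we use
\begin{equation}\label{eq:conjugation}
G\,(y^{-\mu}x^\beta)\,G^{-1}=q^{N(\mu-\beta)-N(\mu)}\,x^\beta y^{\beta-\mu}\qquad(\mu\in P,\ \beta\in Q^\pos).
\end{equation}
Indeed, both sides send $x^\alpha$ to $q^{N(\beta)-(\mu,\beta)+(\beta-\mu,\alpha)}x^{\alpha+\beta}$. Expand $D$ and $D'$ by Lemma \ref{lem:expansion}. Since $N(s_S\mu)=N(\mu)$, conjugation by $G$ acts on the three kinds of terms of $D$ as follows:
\begin{align*}
\e(\mu,S)\,y^{-\mu}x^{\mu-s_S\mu}&\ \longmapsto\ \e(\mu,S)\,x^{\mu-s_S\mu}y^{-s_S\mu},\\
c_\mu\,y^{-\mu}x^\mu&\ \longmapsto\ c_\mu\,q^{-N(\mu)}x^\mu,\\
c_\mu\,q^{-N(\mu)}x^\mu&\ \longmapsto\ c_\mu\,x^\mu y^\mu .
\end{align*}
In the first line, the weight $\nu=-s_S\mu\in\Omega$ has $\nu_i=\mu_i$ for all $i\in S$. So $S$ is admissible for $\nu$, and the image is $\e(\nu,S)x^{\nu-s_S\nu}y^\nu$, the term of $D'$ indexed by $(\nu,S)$. As $(\mu,S)\mapsto(\nu,S)$ is an involution, each such term is obtained once. The other two lines give exactly the remaining terms of $D'$. Hence $GDG^{-1}=D'$.

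It follows that $DEG=ED'G=EGD$, so $D\J$ is also fixed by $EG$. Its constant term is $|\Omega|$, and (F1) gives
\[
D\J=|\Omega|\,\J .
\]
Finally, $C$ and the $p_\mu$ are polynomials over $\ZZ[q^{\pm1}]$, with constant terms $0$ and $1$ respectively. The coefficient of $x^\alpha$ in $D\J$ is therefore $\sum_{\mu\in\Omega}q^{(\mu,\alpha)}\J_\alpha$ plus a $\ZZ[q^{\pm1}]$-combination of the $\J_\beta$ with $\beta<\alpha$.
\end{proof}

\begin{example}
In type $E_8$, the set $\Omega$ consists of $0$ and the $240$ roots. With $d_i=1$ we get $C=q^{-1}\sum x_ix_j-(1+q^{-1})\sum x_i$, where the first sum runs over the seven edges of the diagram.
\end{example}

\section{Denominator}\label{sec:denominator}

We need one more property of $\Omega$.

\begin{lemma}\label{lem:generation}
Every weight is a sum of elements of $\Omega$.
\end{lemma}

\begin{proof}
We use induction on the length of $\mu\in P$. If $\mu\notin\Omega$, there is a root $\gamma\ne\pm\mu$ with $(\mu,\gamma^\vee)\ge2$, that is, $(\mu-\gamma,\gamma)\ge0$. Then $N(\mu)\ge N(\gamma)+N(\mu-\gamma)$. The weights $\gamma$ and $\mu-\gamma$ are nonzero, so both are shorter than their sum $\mu$.
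\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:denominator}]
By (F2), it is enough to show that $H_\alpha$ has no pole on the unit circle. We use induction on $\alpha$, starting from $H_0=1$. Let $\alpha>0$. Since $\Omega=-\Omega$, for $|q|=1$ we have
\[
2t_\alpha=\sum_{\mu\in\Omega}\bigl|1-q^{(\mu,\alpha)}\bigr|^2 .
\]
Fix $i$ and write $\omega_i$ as a sum of $k$ elements of $\Omega$. We have $(\omega_i,\alpha)=d_ia_i$, and $|1-zw|\le|1-z|+|1-w|$ whenever $|z|=|w|=1$. Therefore
\[
\bigl|1-q^{d_ia_i}\bigr|^2\le2k^2\,t_\alpha\qquad\text{for }|q|=1 .
\]
As some $a_i$ is positive, the Laurent polynomial $t_\alpha$ is nonzero. The inequality also shows that, for every $i$, the rational function $(1-q^{d_ia_i})^2/t_\alpha$ has no pole on the unit circle.

By Proposition \ref{prop:toda}, $H_\alpha$ is a $\ZZ[q^{\pm1}]$-combination of the functions
\[
\frac1{t_\alpha}\left(\frac{(q)_\alpha}{(q)_\beta}\right)^2H_\beta,\qquad 0\le\beta<\alpha .
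\]
Each $\beta=\sum b_i\alpha_i<\alpha$ has $b_i<a_i$ for some $i$, and then $(q)_\alpha/(q)_\beta$ is a polynomial divisible by $1-q^{d_ia_i}$. So none of these functions has a pole on the unit circle.
\end{proof}

\section{Combinatorial formula in type A}\label{sec:formula}

We identify $Q^\pos$ in type $A_n$ with $\NN^n$, so that $N(a)=\sum a_i^2-\sum a_ia_{i+1}$. The length of the index tells which rank is meant, and $\J=H=1$ in rank $0$. For an integer $m$ we write $(q)_m=(q;q)_m$ if $m\ge0$, and $1/(q)_m=0$ if $m<0$. With this convention all sums below are finite.

The only tool is a classical form of the $q$-Chu--Vandermonde identity.

\begin{lemma}\label{lem:rank}
For all integers $r$ and $s$,
\[
\frac1{(q)_r(q)_s}=\sum_k\frac{q^{(r-k)(s-k)}}{(q)_k(q)_{r-k}(q)_{s-k}} .
\]
\end{lemma}

\begin{proof}
Both sides vanish unless $r,s\ge0$. Counting $r\times s$ matrices over $\mathbb F_p$ by rank gives $p^{rs}=\sum_k\qbinom{r}{k}_p\qbinom{s}{k}_p|\mathrm{GL}_k(\mathbb F_p)|$. For $q=1/p$ this reads $1=\sum_kq^{(r-k)(s-k)}\qbinom{r}{k}_q\qbinom{s}{k}_q(q)_k$, which is the claim. It holds for infinitely many $q$, hence identically.
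\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Throughout, $a,u\in\NN^n$ and $b,v\in\NN^{n-1}$, with $b_0=b_n=v_0=v_n=0$. Define
\[
\Lambda(a,b)=\prod_{i=1}^n\frac1{(q)_{a_i-b_{i-1}}(q)_{a_i-b_i}}
=\frac1{(q)_{a_1}(q)_{a_n}}\prod_{j=1}^{n-1}\frac1{(q)_{a_j-b_j}(q)_{a_{j+1}-b_j}} .
\]
Apply Lemma \ref{lem:rank} to each factor of the first product for $\Lambda(a,v)$, with $k=a_i-u_i$. Likewise apply it to each factor of the second product for $\Lambda(u,b)$, with $k=v_j-b_j$. This gives
\begin{equation}\label{eq:two}
\Lambda(a,v)=\sum_u\frac{q^{A(u,v)}}{(q)_{a-u}}\Lambda(u,v),\qquad
\Lambda(u,b)=\sum_v\frac{q^{B(u,v)}}{(q)_{v-b}}\Lambda(u,v),
\end{equation}
where
\[
A(u,v)=\sum_{i=1}^n(u_i-v_{i-1})(u_i-v_i),\qquad B(u,v)=\sum_{j=1}^{n-1}(u_j-v_j)(u_{j+1}-v_j).
\]
Moreover $A(u,v)+N(v)=B(u,v)+N(u)$, since both sides equal
\[
\sum_iu_i^2+\sum_jv_j^2-\sum_jv_j(u_j+u_{j+1}).
\]

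Now let $F_a=\sum_v\Lambda(a,v)q^{N(v)}\J_v$. We use in turn the first identity of \eqref{eq:two}, the fermionic recursion in rank $n-1$, and the second identity of \eqref{eq:two}:
\begin{align*}
F_a&=\sum_u\frac{q^{N(u)}}{(q)_{a-u}}\sum_vq^{B(u,v)}\Lambda(u,v)\,\J_v\\
&=\sum_u\frac{q^{N(u)}}{(q)_{a-u}}\sum_{v,b}\frac{q^{B(u,v)}}{(q)_{v-b}}\Lambda(u,v)\,q^{N(b)}\J_b
\ =\ \sum_u\frac{q^{N(u)}}{(q)_{a-u}}F_u .
\end{align*}
Since $F_0=1$, (F1) gives $F_a=\J_a$. Multiplying by $(q)_a^2$, we obtain
\[
H_a=\sum_bq^{N(b)}\prod_{j=1}^{n-1}\qbinom{a_j}{b_j}_q\qbinom{a_{j+1}}{b_j}_q\,H_b ,
\]
where $0\le b_j\le\min(a_j,a_{j+1})$. Iterating down to rank $0$ gives the theorem, the successive vectors $b$ being the rows of the array.
\end{proof}

\begin{remark}
Raising the rank by means of a kernel is a standard way to produce Toda eigenfunctions \cite{IS,GLO}, and the last recursion above is the one in \cite[Section 5]{Lab}. The proof is short because the kernel is checked against the fermionic recursion, where the sums split into one-variable sums. Closely related $q$-series identities occur in the work of Andrews, Schilling and Warnaar on the $A_2$ Bailey lemma \cite{ASW,War}.
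\end{remark}

\section{Conclusion and open problems}

The argument of Section \ref{sec:denominator} explains the square in $(q)_\alpha^2$. On the unit circle, $t_\alpha$ can vanish only at common zeros of the polynomials $1-q^{d_ia_i}$, and only to second order. It says nothing about the signs of the coefficients of $H_\alpha$, since the recursion of Proposition \ref{prop:toda} involves cancellation. The positivity and unimodality conjectures of \cite[Section 7]{Lab} are therefore not addressed here. Positive kernels satisfying analogues of \eqref{eq:two} in other types would give a route to the first of them.

\end{document}
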